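\documentclass[onecollarge]{svjour2}
\smartqed
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\e{{\mathrm e}}
\newcommand\ii{{\mathrm i}}
\newcommand\ty{\operatorname{ty}}
\journalname{}

\begin{document}

\title{Doubling recursions for the partition function of the two-dimensional Ising model: existence on strips, absence on squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Doubling recursions for the two-dimensional Ising model}
\institute{}
\maketitle

\begin{abstract}
Recursion relations under doubling of the lattice size are studied for the zero-field Ising model with periodic boundary conditions. For the first of Kaufman's four summands, Kastner [arXiv:cond-mat/0605568] observed such relations at widths $2$ and $4$, and left larger widths and square lattices as open problems. Both are settled here. For every even width $M$, the summand is generated by an explicit quadratic system in $M/2$ variables, and also by a single polynomial recursion with temperature-independent coefficients. For $M\geqslant6$ and generic temperature, the shortest rational recursion for its square root has order exactly $M/2+1$, whereas a polynomial recursion needs order at least $(1+o(1))M^2/\pi^2$. On square lattices, neither the summand nor the full partition function obeys any algebraic doubling relation. This holds at every temperature, including the critical one.
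\end{abstract}

\section{Introduction}
\label{sec:intro}
An exact solution of a lattice model delivers the partition function for each system size separately. It does not tell whether the partition function of a large lattice follows from those of smaller ones by a fixed rule. The two-dimensional Ising model is the natural place to ask this question.

Five years after Onsager's calculation of the free energy \cite{Onsager}, Kaufman \cite{Kaufman} wrote the partition function on an $M\times N$ torus as a sum of four products. Beale \cite{Beale} extracted the exact energy distribution from this formula, and H\"aggkvist et al.\ \cite{Haggkvist} used Galois theory to reach $320\times320$ sites in exact arithmetic. In 2006, Kastner \cite{Kastner} examined the four summands $Z^{(i)}_{m,n}$ on $2^m\times2^n$ lattices. From computer algebra data for $m,n\leqslant7$ he inferred relations which reduce all of them to $Z^{(1)}_{m,n}$, together with polynomial recursions in $n$ for $Z^{(1)}_{1,n}$ and $Z^{(1)}_{2,n}$. He asked for similar recursions for $m\geqslant3$, and for recursions along the diagonal $Z^{(1)}_{n,n}$.

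This article answers the first question in the affirmative and the second in the negative. Section \ref{sec:system} gives an explicit system of recursions for every even width. Theorem \ref{thm:strip} shows that a single polynomial recursion of Kastner's kind exists as well, determines the shortest implicit and rational recursions, and proves that the polynomial one must be much longer. Theorem \ref{thm:square} excludes doubling recursions for square lattices at each fixed temperature, both for $Z^{(1)}_{n,n}$ and for the full partition function.

Several ingredients come from earlier work. The double products of section \ref{sec:model} are standard (see \cite{IIH}), and the system of section \ref{sec:system} is an application of Graeffe's root squaring \cite{Householder}. The closest relative of Theorem \ref{thm:strip} is due to Hillar and Levine \cite{HL}, who obtained implicit polynomial relations for cyclic resultants under the step $N\to N+1$. Cadilhac et al.\ \cite{Cadilhac} showed that a polynomial system cannot in general be replaced by a single polynomial recursion, and that systems can be ruled out by ruling out implicit relations; see also \cite{Clemente}. The passage from integral dependence to recursions is familiar in systems theory \cite{Sontag}. The critical finite-size expansion was begun by Ferdinand and Fisher \cite{FF} and carried to all orders by Ivashkevich, Izmailian and Hu \cite{IIH}. What is needed here, and proved below, is that it diverges factorially.

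\section{The model and Kaufman's expression}
\label{sec:model}
On an $M\times N$ lattice with periodic boundary conditions and spins $s_i=\pm1$, the canonical partition function is
\begin{equation}
{\mathcal Z}_{M,N}=\sum_{s}\exp\Big(\frac K2\sum_{\langle i,j\rangle}s_is_j\Big),
\end{equation}
where $\langle i,j\rangle$ runs over nearest-neighbour bonds and $K=2J\beta\in(0,\infty)$. We put
\begin{equation}
w=\frac{2\cosh^2K}{\sinh K}\geqslant4,\qquad z=w^2,\qquad \varepsilon=\operatorname{sgn}(\sinh K-1).
\end{equation}
The variable $z$ is that of \cite{Kastner}. At the critical point $w=4$ and $\varepsilon=0$. Define $\gamma(\theta)\geqslant0$ by
\begin{equation}
2\cosh\gamma(\theta)=w-2\cos\theta,
\end{equation}
and let $\gamma_k=\gamma(\pi k/N)$ for $k>0$ and $\gamma_0=\varepsilon\gamma(0)$. Kaufman's result \cite{Kaufman} is that $2(2\sinh K)^{-MN/2}{\mathcal Z}_{M,N}$ equals
\begin{equation}\label{eq:kaufman}
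\prod_{k=0}^{N-1}2\cosh\frac{M\gamma_{2k+1}}2+\prod_{k=0}^{N-1}2\sinh\frac{M\gamma_{2k+1}}2+\prod_{k=0}^{N-1}2\cosh\frac{M\gamma_{2k}}2+\prod_{k=0}^{N-1}2\sinh\frac{M\gamma_{2k}}2.
\end{equation}
For $M=2^m$ and $N=2^n$ these four products are Kastner's $Z^{(1)}_{m,n},\dotsc,Z^{(4)}_{m,n}$.

Let $C_k$ be the Chebyshev polynomial with $C_k(t+t^{-1})=t^k+t^{-k}$. For $\sigma=\pm1$ one has
\begin{equation}\label{eq:cheb}
\prod_{a^M=\sigma}\big(u-a-a^{-1}\big)=C_M(u)-2\sigma.
\end{equation}
Taking $u=2\cosh\gamma_k$, we see that the products in \eqref{eq:kaufman} are, in this order, $W^{--}_{M,N}$, $W^{+-}_{M,N}$, $W^{-+}_{M,N}$ and $\varepsilon W^{++}_{M,N}$, where
\begin{equation}\label{eq:W}
W^{\sigma\tau}_{M,N}=\prod_{a^M=\sigma}\;\prod_{b^N=\tau}\big(w-a-a^{-1}-b-b^{-1}\big)^{1/2}\geqslant0.
\end{equation}
The identities
\begin{equation}\label{eq:split}
W^{\sigma\tau}_{M,N}=W^{\tau\sigma}_{N,M},\qquad W^{\sigma+}_{M,2N}=W^{\sigma+}_{M,N}\,W^{\sigma-}_{M,N}
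\end{equation}
are immediate. They contain the symmetry and product relations observed in \cite{Kastner}.

\section{A system of recursion relations for fixed width}
\label{sec:system}
Let $T(u)=u^2-2$, with iterates $T^n=C_{2^n}$. By \eqref{eq:cheb} and $C_N+2=C_{N/2}^2$,
\begin{equation}\label{eq:Witer}
W^{\sigma-}_{M,2^n}=\prod_{a^M=\sigma}T^{n-1}\big(w-a-a^{-1}\big)\qquad(n\geqslant1).
\end{equation}
Fix an even width $M=2d$, not necessarily a power of two. For $0\leqslant j<d$ put $\theta_j=(2j+1)\pi/M$ and
\begin{equation}\label{eq:orbit}
u_j^{(n)}=T^{n-1}(w-2\cos\theta_j)=2\cosh\big(2^{n-1}\gamma(\theta_j)\big).
\end{equation}
Then
\begin{equation}
W^{--}_{M,2^n}=f_n^2,\qquad f_n=\prod_{j=0}^{d-1}u_j^{(n)}.
\end{equation}
Thus $Z^{(1)}_{m,n}=f_n^2$ for $d=2^{m-1}$. For $d=1$ and $d=2$, $f_n$ is the sequence called $a_n$ and $c_n$, respectively, in \cite{Kastner}.

Let $e_1,\dotsc,e_d$ be the elementary symmetric functions of the $u_j^{(n)}$, with $e_0=1$ and $e_k=0$ for $k<0$ or $k>d$. The step $n\to n+1$ squares each $u_j^{(n)}$ and then subtracts $2$. It therefore acts as
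\begin{subequations}\label{eq:system}
\begin{align}
\tilde e_k&=e_k^2+2\sum_{i\geqslant1}(-1)^ie_{k-i}e_{k+i},\\
e_k'&=\sum_{i=0}^k\binom{d-i}{k-i}(-2)^{k-i}\,\tilde e_i.
\end{align}
\end{subequations}
The first line is the comparison of coefficients in $\prod_j(X^2-u_j^2)=\prod_j(X+u_j)(X-u_j)$, and the second is the binomial theorem. The values at $n=1$ are given by $\sum_ke_kX^{d-k}=C_d(X+w)$, and at each step $f_n=e_d$. Only polynomials in $w$ with integer coefficients occur.

For $m=3$, the first case left open in \cite{Kastner}, one starts from
\begin{equation}
(e_1,e_2,e_3,e_4)=\big(4w,\;6w^2-4,\;4w^3-8w,\;w^4-4w^2+2\big)
\end{equation}
and iterates
\begin{subequations}
\begin{align}
\tilde e_1&=e_1^2-2e_2, & e_1'&=\tilde e_1-8,\\
\tilde e_2&=e_2^2-2e_1e_3+2e_4, & e_2'&=\tilde e_2-6\tilde e_1+24,\\
\tilde e_3&=e_3^2-2e_2e_4, & e_3'&=\tilde e_3-4\tilde e_2+12\tilde e_1-32,\\
\tilde e_4&=e_4^2, & e_4'&=\tilde e_4-2\tilde e_3+4\tilde e_2-8\tilde e_1+16.
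\end{align}
\end{subequations}
This gives $f_1=2-4z+z^2$ and $f_2=4-32z+60z^2-16z^3+z^4$, whose squares are the polynomials $Z^{(1)}_{3,1}$ and $Z^{(1)}_{3,2}$ listed there.

By \eqref{eq:Witer}, the same system with $M$ in place of $d$, started from $C_M(X+w)-2$, generates $W^{+-}_{M,2^n}$. The other two summands then follow from \eqref{eq:split}. Hence the full partition function ${\mathcal Z}_{M,2^n}$ is generated by a finite polynomial system.

\section{Single recursion relations and their order}
\label{sec:single}
Kastner's recursions for $d=1,2$ involve no auxiliary variables. They read
\begin{equation}\label{eq:kastner}
f_{n+1}=f_n^2-2\qquad\text{and}\qquad f_{n+2}=(f_{n+1}+2)^2-\tfrac12\big(f_{n+1}-f_n^2+4\big)^2.
\end{equation}
The second follows by eliminating $s=u_0^{(n+1)}+u_1^{(n+1)}$ from $f_n^2=f_{n+1}+2s+4$ and $f_{n+2}=(f_{n+1}+2)^2-2s^2$.

To describe larger widths, we distinguish the following properties of a sequence of numbers $g_n$.
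\begin{itemize}
\item An \emph{algebraic relation of order $r$} is an equation $P(g_n,\dotsc,g_{n+r})=0$ with a polynomial $P\neq0$.
\item A \emph{rational recursion of order $r$} is an equation $g_{n+r}=P(g_n,\dotsc,g_{n+r-1})/Q(g_n,\dotsc,g_{n+r-1})$ with polynomials $P,Q$. It is a \emph{polynomial recursion} if $Q=1$.
\item A \emph{rational system of dimension $D$} is a representation $g_n=h(X_n)$, $X_{n+1}=\Psi(X_n)$, with $X_n\in\C^D$ and rational $h,\Psi$.
\end{itemize}
In each case the equations need only hold for large $n$, with non-vanishing denominators. The coefficients are complex and may depend on $K$ in any way. A rational system of dimension $D$ implies an algebraic relation of order $D$, since the $D+1$ rational functions $h,h\circ\Psi,\dotsc,h\circ\Psi^D$ of $D$ variables are algebraically dependent (cf.\ \cite{Cadilhac}).

We call $K$ \emph{generic} if $\gamma(\theta_0),\dotsc,\gamma(\theta_{d-1})$ are linearly independent over $\Q$. By Lemma \ref{lem:generic} below, this excludes only countably many values.

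\begin{theorem}\label{thm:strip}
Let $M=2d$ and $\Delta=2^{(d-1)(d-2)/2}$.
\begin{enumerate}
\item[(a)] Each of the sequences $f_n$ and $f_n^2$ obeys a polynomial recursion with coefficients in $\Z[\frac12]$ that depend only on $d$. It is valid for all $n\geqslant1$ and all $K$.
\item[(b)] There are polynomials $\Phi,P,Q$ over $\Q$, depending only on $d$, with $\Phi$ monic of degree $\Delta$ in its last argument, such that
\[
\Phi(f_n,\dotsc,f_{n+d})=0,\qquad Q(f_n,\dotsc,f_{n+d})\,f_{n+d+1}=P(f_n,\dotsc,f_{n+d})
\]
for all $n\geqslant1$ and all $K$. For generic $K$ and large $n$ the factor $Q$ is non-zero.
\item[(c)] For generic $K$, $f_n$ has no algebraic relation of order less than $d$, so the dimension of \eqref{eq:system} is minimal. If $d\geqslant3$, it has no rational recursion of order less than $d+1$.
\item[(d)] For generic $K$ and $d\geqslant3$, every polynomial recursion for $f_n$ or $f_n^2$ has order at least
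\begin{equation}\label{eq:lower}
1+\sum_{k=1}^d\varphi(2k)=(1+o(1))\frac{M^2}{\pi^2},
\end{equation}
where $\varphi$ is Euler's totient function.
\end{enumerate}
\end{theorem}

For $m=3$ and $m=4$ the bound \eqref{eq:lower} equals $10$ and $32$. The first instance of a polynomial recursion for $Z^{(1)}_{3,n}$ thus involves $n\geqslant11$, beyond the range $n\leqslant7$ explored in \cite{Kastner}.

For the proof, let $u=(u_0,\dotsc,u_{d-1})$ be indeterminates and put
\begin{equation}
F_k(u)=\prod_{j=0}^{d-1}T^k(u_j),\qquad\text{so that}\qquad f_{n+k}=F_k\big(u^{(n)}\big).
\end{equation}
Every polynomial identity between the $F_k$ yields a relation for $f_n$ at all $n$ and $K$. The first lemma provides the converse.

\begin{lemma}\label{lem:generic}
All but countably many $K$ are generic. If $K$ is generic and $0\neq H\in\C[u]$, then $H(u^{(n)})\neq0$ for all large $n$.
\end{lemma}
\begin{proof}
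Let $n_j$ be integers, not all zero, and let $i$ be the least index with $n_i\neq0$. As a function of $w$, the sum $\sum_jn_j\gamma(\theta_j)$ is analytic for $w>2+2\cos\theta_i$. Its derivative $\sum_jn_j[(w-2\cos\theta_j)^2-4]^{-1/2}$ is unbounded at the end point of this interval. The sum is therefore not identically zero and has countably many zeros. Since $K\mapsto w$ is at most two-to-one, the first claim follows.

Substituting $u_j=t_j+t_j^{-1}$ turns $H$ into a non-zero Laurent polynomial. At $t_j=\exp(2^{n-1}\gamma(\theta_j))$ its monomials have pairwise different exponential rates, so one of them dominates for large $n$.\qed
\end{proof}

\begin{lemma}\label{lem:finite}
Each $u_j$ is integral over the ring ${\mathcal R}=\Z[\frac12][F_0,\dotsc,F_{d-1}]$.
\end{lemma}
\begin{proof}
The integral closure of $\mathcal R$ in $\Q(u)$ is the intersection of the valuation rings containing $\mathcal R$ \cite[Corollary 5.22]{AM}. Let $v$ be a valuation that is non-negative on $\mathcal R$; in particular $v(2)=0$. Since $T$ maps $0\mapsto-2\mapsto2\mapsto2$, for each $j$ there is at most one $k$ with $v(T^k(u_j))>0$.

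Suppose that $v(u_i)<0$. Then $v(T^k(u_i))<0$ for all $k$. Among the $d$ values $0\leqslant k<d$ there is one for which none of the other $d-1$ factors of $F_k$ has positive valuation. For this $k$ we get $v(F_k)<0$, a contradiction.\qed
\end{proof}

\noindent\emph{Proof of (a).}
By Lemma \ref{lem:finite}, $\Z[\frac12][u]$ is a finitely generated module over the Noetherian ring $\mathcal R$. The chain of submodules ${\mathcal R}F_0+\dotsb+{\mathcal R}F_r$ therefore becomes stationary. For some $r\geqslant d$ we obtain
\begin{equation}
F_r=\sum_{k<r}p_k(F_0,\dotsc,F_{d-1})\,F_k
\end{equation}
with polynomials $p_k$ over $\Z[\frac12]$. This is the recursion for $f_n$. As $\mathcal R$ is finite over $\Z[\frac12][F_0^2,\dotsc,F_{d-1}^2]$, the same argument applies to the squares.\qed

\medskip\noindent\emph{Proof of (b) and (c).}
By Lemma \ref{lem:finite}, $F_0,\dotsc,F_{d-1}$ are algebraically independent, and the map $F=(F_0,\dotsc,F_{d-1}):\C^d\to\C^d$ is proper. We first compute its degree.

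If $F(u^*)=0$, each of the $d$ products $F_k$ has a vanishing factor, and each coordinate can serve for only one $k$. After a unique permutation of the coordinates we therefore have
\begin{equation}\label{eq:fibre}
T^j(u_j^*)=0\qquad(0\leqslant j<d).
\end{equation}
The polynomial $T^j$ has $2^j$ simple zeros, all in $(-2,2)$. So the fibre $F^{-1}(0)$ has $d!\,2^{d(d-1)/2}$ points. Near a point \eqref{eq:fibre}, the $v_j=T^j(u_j)$ are local coordinates, and $F_j=v_jU_j$ with $U_j(u^*)\neq0$. Hence $F$ is locally invertible at every point of the fibre. By properness, all nearby fibres have the same size, so $[\C(u):\C(F)]=d!\,2^{d(d-1)/2}$.

All $F_k$ are invariant under the group $\Gamma$ of order $2^{d-1}d!$ generated by permutations and by even numbers of sign changes of the $u_j$. The field of invariants satisfies
\begin{equation}\label{eq:degree}
\big[\C(u)^\Gamma:\C(F)\big]=\Delta.
\end{equation}

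We claim that $F_d$ generates this extension. Each point \eqref{eq:fibre} defines a germ $g=F_d\circ F^{-1}$ in the variables $y_j=F_j$, and $g$ is a root of the minimal polynomial of $F_d$. For $k\geqslant1$, $T^k$ is even and has non-zero constant and quadratic terms. Therefore
\begin{equation}
g=\prod_jT^{d-j}(v_j)=c+\sum_j\lambda_j\,y_j^2\,U_j^{-2}+O\big(|y|^4\big),
\end{equation}
with constants $c$ and $\lambda_j\neq0$ that do not depend on $u^*$. The coefficient of $y_j^2$ determines $U_j(u^*)^2$. For $j\geqslant1$, the monomial $y_0^2y_j$ arises only from the term with $U_0=u_1\dotsm u_{d-1}$. The ratio of its coefficient to that of $y_0^2$ is
\begin{equation}
\frac{-2}{U_j(u^*)\;u_j^*\;(T^j)'(u_j^*)}.
\end{equation}
At a zero $u$ of $T^j$ one has $(T^j)'(u)^2=4^{j+1}/(4-u^2)$. It follows that $g$ determines $(u_j^*)^2/(4-(u_j^*)^2)$, and hence $(u_j^*)^2$, for all $j\geqslant1$. These squares can be chosen in $\prod_{j=1}^{d-1}2^{j-1}=\Delta$ ways. So the minimal polynomial of $F_d$ has at least $\Delta$ distinct roots, and \eqref{eq:degree} proves the claim.

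Let $\Phi$ be this minimal polynomial. Its coefficients are polynomials in $F$, because $F_d$ is integral over the integrally closed ring $\C[F]$. Since $F_{d+1}\in\C(u)^\Gamma=\C(F_0,\dotsc,F_d)$, we also have $QF_{d+1}=P$ with $P,Q\in\C[F_0,\dotsc,F_d]$ and $Q\neq0$ in $\C[u]$. Expanding the coefficients of both identities in a $\Q$-basis of $\C$ containing $1$ gives identities of the same form over $\Q$. Together with Lemma \ref{lem:generic}, this proves (b).

For generic $K$, Lemma \ref{lem:generic} lifts any relation for $f_n$ to an identity between the $F_k$. A relation of order less than $d$ would contradict the independence of $F_0,\dotsc,F_{d-1}$. A rational recursion of order $d$ would give $F_d\in\C(F)$, that is $\Delta=1$, and so $d\leqslant2$. This proves (c).\qed

\medskip\noindent\emph{Proof of (d).}
By Lemma \ref{lem:generic}, a polynomial recursion of order $r$ gives identities $F_{n+r}=P(F_n,\dotsc,F_{n+r-1})$ on $\C^d$ for all $n\geqslant0$. Let $u^*$ be any point with $F_n(u^*)=(-1)^{d-1}$ for all $n$. The derivatives of the $F_n$ at $u^*$ in a fixed direction obey a linear recursion with constant coefficients. Its characteristic polynomial $\chi$ is monic of degree $r$ and is the same for all such points. We exhibit many roots of $\chi$.

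For $2\leqslant k\leqslant d$ let $q=2^k+(-1)^k$ and $\theta=2\pi/q$. Put $u_j^*=2\cos(2^j\theta)$ for $j<k$ and $u_j^*=-1$ for $j\geqslant k$. Since $2^k\equiv(-1)^{k-1}\pmod q$, the map $T$ permutes the first $k$ coordinates cyclically, and it fixes the others. Hence
\begin{equation}
F_n(u^*)=\frac{\sin(2^k\theta)}{\sin\theta}\,(-1)^{d-k}=(-1)^{d-1}.
\end{equation}
If we vary the angle in $u_0=2\cos\theta$ alone, the derivative of $F_n$ is $(-1)^d2^nt_n$ with $t_n=\tan(2^n\theta)$. As $t_{n+k}=(-1)^{k-1}t_n$,
\begin{equation}
t_n=\sum_{\omega^k=-1}c_\omega(-\omega)^n,\qquad c_\omega=\frac1k\sum_{n=0}^{k-1}t_n(-\omega)^{-n}.
\end{equation}
Up to order, $|t_0|,\dotsc,|t_{k-1}|$ are the numbers $|\tan(2^i\pi/q)|$ with $0\leqslant i<k$. The one with $i=k-1$ equals $\cot\frac{\pi}{2q}\geqslant\cot\frac{\pi}{10}>3$. The other angles are at most $2\pi/7$, and halving such an angle at least halves its tangent. So the other moduli add up to less than $2\tan\frac{2\pi}7<3$. Consequently every $c_\omega$ is non-zero, and $\chi(-2\omega)=0$ whenever $\omega^k=-1$.

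As $k$ varies, these $\omega$ include all primitive roots of unity of orders $4,6,\dotsc,2d$, and also $\omega=-1$ (from $k=3$). Finally, take $k=2<d$ and vary a coordinate equal to $-1$. The derivative of $F_n$ is a non-zero multiple of $T'(-1)^n=(-2)^n$, which adds $\omega=1$. Counting roots gives the left-hand side of \eqref{eq:lower}; its asymptotic form is the standard mean value of $\varphi$ over even integers. For $F_n^2$ all derivatives are multiplied by the same non-zero constant, and the argument is unchanged.\qed

\section{Finite-size expansions for square lattices}
\label{sec:expansion}
On square lattices the obstruction to a recursion is the divergence of the finite-size expansion. We measure the divergence of a formal series $\phi=\sum_kc_k\xi^k$ by its \emph{type}
\begin{equation}
\ty\phi=\limsup_{k\to\infty}\frac{|c_k|^{1/k}}{\sqrt k}.
\end{equation}
The following properties are elementary. Multiplication by $\xi$ preserves the type, and $\ty\phi(c\xi)=|c|\ty\phi$. A sum of two series of different types has the larger type. By Stirling's formula, if $\sum_kb_ks^k$ has radius of convergence $\varrho$, then
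\begin{equation}\label{eq:borel}
\ty\sum_kk!\,b_k\xi^{2k}=\ty\sum_k\Gamma\big(k+\tfrac12\big)b_k\xi^{2k}=(2\e\varrho)^{-1/2}.
\end{equation}
We also need two closure properties, of a kind that is classical for factorially divergent series \cite{Bender,Malgrange}. A proof is included because the exact value of the type matters.

\begin{lemma}\label{lem:type}
For $0\leqslant A<\infty$ let ${\mathcal G}_A$ be the set of series of type at most $A$.
\begin{enumerate}
\item[(i)] If $\phi_1,\dotsc,\phi_r\in{\mathcal G}_A$ and $H$ is holomorphic near $(\phi_1(0),\dotsc,\phi_r(0))$, then $H(\phi_1,\dotsc,\phi_r)\in{\mathcal G}_A$. In particular, ${\mathcal G}_A$ is a ring.
\item[(ii)] If $\psi\in\C[[\xi]]$ is a root of a non-zero polynomial over ${\mathcal G}_A$, then $\psi\in{\mathcal G}_A$.
\end{enumerate}
Consequently, squaring and exponentiating leave a finite type unchanged.
\end{lemma}
\begin{proof}
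(i) We may assume $\phi_i(0)=0$. Fix $B>B'>A$ and consider the submultiplicative seminorms $\|\phi\|_n=\sum_{k\leqslant n}|c_k|(B\sqrt n)^{-k}$. For $\phi=\phi_i$, the $k$th term is $O((B'/B)^k)$ uniformly in $n\geqslant k$, and it tends to zero as $n\to\infty$. Hence $\|\phi_i\|_n\to0$. Inserting this into the Taylor series of $H$ shows that $\|H(\phi_1,\dotsc,\phi_r)\|_n$ stays bounded. The $n$th coefficient is thus $O((B\sqrt n)^n)$, for every $B>A$.

(ii) Let $P(\psi)=0$ with $P$ of least degree. Then $P'(\psi)\neq0$; let $\nu$ be its order in $\xi$. Write $\psi=\psi_0+\xi^\nu\psi_1$ with a polynomial $\psi_0$ and $\psi_1(0)=0$, so that $P'(\psi_0)$ also has order $\nu$. Taylor expansion about $\psi_0$ and division by $\xi^{2\nu}$ give
\[
\sum_jp_j\psi_1^j=0,\qquad p_j=\xi^{(j-2)\nu}P^{(j)}(\psi_0)/j!\,.
\]
For $j\geqslant1$ the $p_j$ are power series, with $p_1(0)\neq0$. The equation then shows that $p_0$ is a power series with $p_0(0)=0$. All $p_j$ lie in ${\mathcal G}_A$. The equation has only one formal solution without constant term. By the implicit function theorem, this solution is a holomorphic function of the $p_j$, and (i) applies.

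The last assertion follows from (i) and (ii) for the square, and from (i) applied to $\exp$ and $\log$ for the exponential.\qed
\end{proof}

From now on, $Y_L$ denotes either of the sequences ${\mathcal Z}_{L,L}$ and $W^{--}_{L,L}$, and $\mu=\gamma(0)$.

\begin{lemma}\label{lem:expansion}
For every $K$ there are constants $c>0$, $\Lambda\in{\mathbb R}$ and $\ell\in\{1,2\}$ such that $Y_L=c\,\e^{\Lambda L^2}\hat Y_L$ with
\begin{equation}\label{eq:Yhat}
\hat Y_L=\begin{cases}1+\big(L^{1/2}\e^{-\mu L}\big)^\ell E_L&\text{if }w>4,\\ E_L&\text{if }w=4.\end{cases}
\end{equation}
Here $E_L$ has a full asymptotic expansion $E_L\sim\psi(L^{-1/2})$ with $0<\ty\psi<\infty$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the mean value of the function
\begin{equation}\label{eq:symbol}
\log(w-2\cos\theta-2\cos\theta')=\gamma(\theta)-\sum_{p\neq0}\frac{\e^{-|p|\gamma(\theta)}}{|p|}\,\e^{\ii p\theta'},
\end{equation}
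and let $-G(p,q)$ denote its other Fourier coefficients. The function $G$ is symmetric and even in each argument, and
\begin{equation}\label{eq:G}
G(p,q)=\frac1{\pi p}\int_0^\pi\e^{-p\gamma(\theta)}\cos(q\theta)\,\mathrm d\theta\qquad(p\geqslant1).
\end{equation}
Put $V^{\sigma\tau}=\e^{-\lambda L^2/2}\,W^{\sigma\tau}_{L,L}$. Summing the Fourier series over the $L^2$ points in \eqref{eq:W} gives
\begin{equation}\label{eq:poisson}
\log V^{\sigma\tau}=-\frac{L^2}2\sum_{(a,b)\neq(0,0)}\sigma^a\tau^b\,G(aL,bL).
\end{equation}
For $w>4$ the series converges absolutely. For $w=4$ the function \eqref{eq:symbol} is integrable, and continuous away from the origin. Convolution with the heat kernel then shows that \eqref{eq:poisson} holds for $(\sigma,\tau)\neq(+,+)$ if the series is summed with a factor $\e^{-t(a^2+b^2)}$, $t\downarrow0$.

Up to a factor of the form $c\,\e^{\Lambda L^2}$, the sequence $Y_L$ is either $V^{--}$ or
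\begin{equation}
V=V^{--}+2V^{+-}+\varepsilon V^{++}.
\end{equation}

\emph{Away from the critical point.}
Here $\mu>0$, and \eqref{eq:G} gives $|G(p,q)|\leqslant\e^{-\mu\max(|p|,|q|)}$. Since $w=4\cosh^2(\mu/2)$, there is a $\nu>\mu/2$ with $4\cosh\nu<w$. The function \eqref{eq:symbol} is analytic for $|\operatorname{Im}\theta|,|\operatorname{Im}\theta'|\leqslant\nu$, so we also have $G(p,p)=O(\e^{-2\nu p})$.

Write $R_j$ for any term that is $O(\e^{-(j\mu+\delta)L})$ with some $\delta>0$. Let $S_{ij}$ be the sum of $-\frac12L^2G(aL,bL)$ over the non-zero $(a,b)\equiv(i,j)\pmod2$. The two bounds give
\begin{equation}
S_{10}=S_{01}=-L^2G(L,0)+R_1,\qquad S_{11}=R_1,\qquad S_{00}=-2L^2G(2L,0)+R_2.
\end{equation}
From $V^{\sigma\tau}=\exp(S_{00}+(\sigma+\tau)S_{10}+\sigma\tau S_{11})$ we obtain
\begin{subequations}
\begin{equation}\label{eq:Vmm}
V^{--}=1+2L^2G(L,0)+R_1.
\end{equation}
At high temperature ($\varepsilon=-1$),
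\begin{equation}\label{eq:Vhigh}
V=2\e^{S_{00}}\big(\e^{-S_{11}}-\e^{S_{11}}\sinh2S_{10}\big)=2\big[1+2L^2G(L,0)+R_1\big],
\end{equation}
and at low temperature ($\varepsilon=1$),
\begin{equation}\label{eq:Vlow}
V=2\e^{S_{00}}\big(\e^{-S_{11}}+\e^{S_{11}}\cosh2S_{10}\big)=4\big[1+L^4G(L,0)^2-2L^2G(2L,0)+R_2\big].
\end{equation}
\end{subequations}

In \eqref{eq:G} with $q=0$, substitute $s=\gamma(\theta)-\mu$, which runs from $0$ to $s_1=\gamma(\pi)-\mu$. Then $\mathrm d\theta=s^{-1/2}h(s)\,\mathrm ds$ with
\begin{equation}
h(s)=\sinh(\mu+s)\left[\frac{\cosh(\mu+s)-\cosh\mu}{s}\,\big(\cosh(\mu+s_1)-\cosh(\mu+s)\big)\right]^{-1/2}.
\end{equation}
This function is analytic on $[0,s_1)$ and unbounded at $s_1$. Its Taylor series $\sum_kh_ks^k$ therefore has a positive and finite radius of convergence. Watson's lemma yields
\begin{equation}
G(p,0)\sim\e^{-\mu p}p^{-3/2}\phi\big(p^{-1/2}\big),\qquad\phi(\xi)=\frac1\pi\sum_k\Gamma\big(k+\tfrac12\big)h_k\xi^{2k},
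\end{equation}
and $0<\ty\phi<\infty$ by \eqref{eq:borel}. For \eqref{eq:Vmm} and \eqref{eq:Vhigh}, the lemma holds with $\ell=1$ and $\psi=2\phi$. For \eqref{eq:Vlow}, it holds with $\ell=2$ and
\begin{equation}
\psi(\xi)=\phi(\xi)^2-\frac{\xi}{\sqrt2}\,\phi\Big(\frac{\xi}{\sqrt2}\Big).
\end{equation}
Indeed, the two terms have types $\ty\phi$ and $\ty\phi/\sqrt2$, so $\ty\psi=\ty\phi$.

\emph{At the critical point.}
Now $\gamma(\theta)=2\operatorname{arsinh}\sin(\theta/2)$ on $[0,\pi]$. For $0\leqslant q\leqslant p$ put $\eta=q/p$ and $s=\gamma(\theta)-\ii\eta\theta$, so that $\pi p\,G(p,q)=\operatorname{Re}\int_0^\pi\e^{-ps}\,\mathrm d\theta$. Let $h_k(\eta)$ be the Taylor coefficients of $\mathrm d\theta/\mathrm ds$ at $s=0$. On $[0,\pi/2]$ the derivative $\gamma'$ has a positive lower bound, and the integral over $[\pi/2,\pi]$ is exponentially small. Integrating by parts $n$ times therefore gives
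\begin{equation}
\int_0^\pi\e^{-ps}\,\mathrm d\theta=\sum_{k<n}k!\,h_k(\eta)\,p^{-k-1}+O\big(p^{-n-1}\big),
\end{equation}
uniformly in $\eta\in[0,1]$. With $\rho=\sqrt{a^2+b^2}$ this means
\begin{equation}
L^2G(aL,bL)=\sum_{k<n}G_k(a,b)L^{-k}+O\big(L^{-n}\rho^{-n-2}\big),\qquad G_k(a,b)=\frac{k!\operatorname{Re}h_k(b/a)}{\pi a^{k+2}}
\end{equation}
for $a\geqslant b\geqslant0$, and we extend $G_k$ by symmetry. For $n\geqslant1$, the remainder and the terms with $k\geqslant1$ are absolutely summable over $(a,b)$. The term $k=0$ does not depend on $L$, and its regularized sum in \eqref{eq:poisson} exists because all the others do. Hence
\begin{equation}\label{eq:critical}
\log V^{\sigma\tau}\sim\sum_{k\geqslant0}v_k^{\sigma\tau}L^{-k},\qquad v_k^{\sigma\tau}=-\frac12\sum_{(a,b)\neq(0,0)}\sigma^a\tau^bG_k(a,b)\quad(k\geqslant1).
\end{equation}

To bound $h_k(\eta)$, use the variable $S=\sin(\theta/2)$ and write $\arcsin S=\sum_j\alpha_jS^{2j+1}$, where $\alpha_0=1$ and $\alpha_j>0$. Then
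\begin{equation}
s=2\sum_j\big((-1)^j-\ii\eta\big)\alpha_jS^{2j+1},\qquad\text{so}\qquad|s|\geqslant2\sqrt{1+\eta^2}\,\big(2|S|-\arcsin|S|\big).
\end{equation}
Thus $s$ has no zero in $0<|S|<1$. On the circle $|S|=\sqrt3/2$ we have $|s|\geqslant\kappa\sqrt{1+\eta^2}$ with $\kappa=2\sqrt3-2\pi/3$. Cauchy's formula on this circle gives
\begin{equation}
|h_k(\eta)|=\left|\frac1{2\pi\ii}\oint\frac{1}{s^{k+1}}\,\frac{2\,\mathrm dS}{\sqrt{1-S^2}}\right|\leqslant2\sqrt3\,\Big(\kappa\sqrt{1+\eta^2}\Big)^{-k-1}.
\end{equation}
So $G_k(a,b)=O(k!\,\kappa^{-k}\rho^{-k-2})$ with an absolute constant. Separating the four points with $\rho=1$ from those with $\rho\geqslant\sqrt2$, we find
\begin{equation}
\frac{v_k^{\sigma\tau}}{k!}=-\frac{\sigma+\tau}{\pi}\,h_k(0)+O\Big(\big(\sqrt2\,\kappa\big)^{-k}\Big).
\end{equation}
On the other hand,
\begin{equation}
\sum_kh_k(0)s^k=\frac{\cosh(s/2)}{\sqrt{1-\sinh^2(s/2)}}
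\end{equation}
has a positive radius of convergence not exceeding $2\log(1+\sqrt2)<1.77$, whereas $\sqrt2\,\kappa>1.93$. By \eqref{eq:borel}, the series \eqref{eq:critical} in the variable $\xi=L^{-1/2}$ has a positive finite type for $(\sigma,\tau)=(-,-)$. For $(+,-)$ the leading term vanishes and the type is strictly smaller. Exponentiation preserves both types. The expansions of $V^{--}$ and of $V=V^{--}+2V^{+-}$ therefore have the same positive finite type.\qed
\end{proof}

\section{Absence of recursion relations for square lattices}
\label{sec:square}

\begin{theorem}\label{thm:square}
Fix any $K\in(0,\infty)$, and let $Y_L={\mathcal Z}_{L,L}$ or $Y_L=W^{--}_{L,L}$. Let $k_1<\dotsb<k_r$ be positive integers and let $P\neq0$ be a complex polynomial in $r+1$ variables. Then
\begin{equation}
P\big(L,Y_{k_1L},\dotsc,Y_{k_rL}\big)\neq0\qquad\text{for all sufficiently large }L.
\end{equation}
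In particular, neither ${\mathcal Z}_{2^n,2^n}$ nor $Z^{(1)}_{n,n}$ obeys an algebraic relation of any order, and neither is generated by a rational system of any dimension.
\end{theorem}
\begin{proof}
Let $\psi$ be the series of Lemma \ref{lem:expansion} and $\xi=L^{-1/2}$. Then $E_{k_jL}\sim\psi_j(\xi)$, where $\psi_j(\xi)=\psi(\xi/\sqrt{k_j})$. The types satisfy $\infty>\ty\psi_1>\dotsb>\ty\psi_r>0$. By Lemma \ref{lem:type}, each $\psi_j$ is transcendental over $\C[\xi,\psi_{j+1},\dotsc,\psi_r]$. So $\xi,\psi_1,\dotsc,\psi_r$ are algebraically independent. For every polynomial $P_1\neq0$, the sequence $P_1(L^{1/2},E_{k_1L},\dotsc,E_{k_rL})$ thus has a non-zero asymptotic expansion. Hence, for some $B$ and all large $L$,
\begin{equation}\label{eq:power}
\big|P_1\big(L^{1/2},E_{k_1L},\dotsc,E_{k_rL}\big)\big|\geqslant L^{-B}.
\end{equation}

Now insert $Y_L=c\,\e^{\Lambda L^2}\hat Y_L$ into $P$. A monomial with exponents $n_j$ in the $Y_{k_jL}$ carries the factor $\exp(\Lambda L^2\sum_jn_jk_j^2)$. Let $\Omega$ be the largest value of $\Lambda\sum_jn_jk_j^2$ that occurs. Since $\hat Y_L$ is bounded,
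\begin{equation}\label{eq:bulk}
P\big(L,Y_{k_1L},\dotsc,Y_{k_rL}\big)=\e^{\Omega L^2}\Big[P_0\big(L,\hat Y_{k_1L},\dotsc,\hat Y_{k_rL}\big)+O\big(\e^{-\delta L^2}\big)\Big]
\end{equation}
with a polynomial $P_0\neq0$ and some $\delta>0$. At the critical point $\hat Y_L=E_L$, and \eqref{eq:power} finishes the proof.

Away from the critical point, expand $P_0$ in powers of $L$ and of the differences $\hat Y_{k_jL}-1$, and insert \eqref{eq:Yhat}. A monomial with exponents $n_j$ in these differences carries the factor $\exp(-\ell\mu L\sum_jn_jk_j)$. Let $\Omega'$ be the least value of $\ell\mu\sum_jn_jk_j$ that occurs. Then
\begin{equation}
P_0\big(L,\hat Y_{k_1L},\dotsc,\hat Y_{k_rL}\big)=\e^{-\Omega'L}\Big[P_1\big(L^{1/2},E_{k_1L},\dotsc,E_{k_rL}\big)+O\big(\e^{-\delta'L}\big)\Big]
\end{equation}
with $\delta'>0$. Here $P_1\neq0$, because distinct monomials remain distinct under the substitution. By \eqref{eq:power}, the modulus of this expression is at least $\e^{-(\Omega'+1)L}$ for large $L$, which exceeds the error term in \eqref{eq:bulk}.

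The last assertion is the case $k_j=2^{j-1}$, $L=2^n$, combined with the fact that a rational system implies an algebraic relation.\qed
\end{proof}

The notion of a rational system is wide. Its components may include the other summands, partition functions of other shapes, running products over earlier terms, and explicit factors such as $n$, $4^n$, $z^{2^n}$ or $z^{4^n}$. Theorem \ref{thm:square} therefore covers every form of recursion in one index that appears in \cite{Kastner}. It also excludes algebraic relations between consecutive polynomials $Z^{(1)}_{n,n}$ with coefficients in $\C(z)$, since such a relation would specialize to a non-trivial one at some $K$. Relations that connect different temperatures, or that contain temperature derivatives, are not addressed.

\section{Summary}
\label{sec:summary}
The two problems left open in \cite{Kastner} have opposite answers. At every fixed even width $M$, the four summands of Kaufman's formula are generated by \eqref{eq:system} and \eqref{eq:split}. The first summand and its square root $f_n$ also obey single polynomial recursions with coefficients in $\Z[\frac12]$, as in \eqref{eq:kastner}. At generic temperature, the shortest algebraic relation for $f_n$ has order $M/2$, and it can be solved rationally for the last term only if $M=2$ or $M=4$. This explains why just these two widths were found. For $M\geqslant6$ the shortest rational recursion has order $M/2+1$, and polynomial recursions are at least quadratically long. Their exact minimal order is not determined here, and the existence proof gives no upper bound for it.

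On square lattices no finite algebraic doubling rule exists, at any temperature, either for the first summand or for the full partition function. The finite-size corrections diverge factorially, and doubling the lattice changes the rate of divergence, which algebraic operations cannot compensate. The polynomials $Z^{(1)}_{n,n}$ can still be computed in integer arithmetic from \eqref{eq:system}, with a number of variables that grows with the lattice.

\end{document}
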